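\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym,url}

\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\OK}{{\mathcal{O}_K}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Diag}{\operatorname{Diag}}
\newcommand{\ad}{\operatorname{ad}}

\newenvironment{Proof}{\par\noindent{\sc Proof:}}%
                      {\hspace*{\fill}\nobreak$\Box$\par\medskip}
\newenvironment{ProofOf}[1]{\par\noindent{\sc Proof of #1:}}%
                       {\hspace*{\fill}\nobreak$\Box$\par\medskip}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}

\theoremstyle{definition}
\newtheorem{Remark}[Proposition]{Remark}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\baselinestretch}{1.1}

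\begin{document}

\title[Pfaffian models with square-free discriminant]%
{A short proof of the Fisher--Sadek theorem on Pfaffian models
with square-free discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Fisher and Sadek showed that an equivalence between integral
  Pfaffian models of square-free discriminant is integral up to
  scalars. We deduce their theorem, in all characteristics, from a
  property of the monomials in the discriminant. We prove this
  property over the complex numbers, by computing a trace in two ways.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over a number field. Each element of the
$5$-Selmer group of $E$ is represented by a genus one curve of degree
$5$ in $\PP^4$, and such a curve is cut out by the $4 \times 4$
Pfaffians of a matrix of linear forms. To count Selmer elements by
counting integral matrices, one needs to know when two of these
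matrices that are equivalent over the field are already equivalent
over its ring of integers.

For a ring $R$, let $X_5(R)$ be the module of alternating $5 \times 5$
matrices whose entries are linear forms in $x_1, \ldots, x_5$ over
$R$. It is free of rank $50$, and its elements are called {\em
Pfaffian models}. A pair of matrices $A, B \in \GL_5(R)$ acts by
\[ [A,B] \Phi = A \, \Phi(x'_1, \ldots, x'_5) \, A^T, \qquad
   x'_j = \textstyle\sum_i B_{ij} x_i, \]
and models in the same orbit are called {\em $R$-equivalent}. The
discriminant $\Delta$ is a form of degree $60$ on $X_5$ with integer
coefficients; see Section~\ref{sec:inv}.

Let $K$ be any field with a normalised discrete valuation $v$. We
write $\OK$ for its valuation ring and fix a uniformiser $\pi$. No
assumption is made on the characteristic of $K$ or on its residue
field. Our purpose is to give a short proof of the following theorem
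of Fisher and Sadek \cite[Theorem 1.1]{FS}.

\begin{Theorem}
\label{thm:main}
Suppose that $\Phi' = [A,B] \Phi$, where $A, B \in \GL_5(K)$ and the
models $\Phi, \Phi' \in X_5(\OK)$ both have discriminant of valuation
at most $1$. Then $A$ and $B$ belong to $K^\times \GL_5(\OK)$.
Moreover
\begin{enumerate}
\item $\Phi$ and $\Phi'$ are $\OK$-equivalent, and
\item every element of $\GL_5(K) \times \GL_5(K)$ fixing $\Phi$ is the
  product of an element of $\GL_5(\OK) \times \GL_5(\OK)$ and a power
  of $[\pi^{-1} I_5, \pi^2 I_5]$.
\end{enumerate}
\end{Theorem}

Bhargava and Shankar \cite[Proposition 11]{BS} use this in proving that
the $5$-Selmer group of an elliptic curve over $\Q$ has average size
$6$. Analogous results for $2$-descent on the Jacobians of certain
families of curves have been obtained by Laga \cite[Section 7]{Laga},
by means of N\'eron models.

There are two proofs of Theorem~\ref{thm:main} in \cite{FS}. The first
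compares the $\OK$-scheme defined by $\Phi$ with the minimal proper
regular model of the Jacobian. The second \cite[Section 8]{FS} is the
simplest earlier proof that we know. It puts $A$ and $B$ in Smith
normal form, and then derives a system of inequalities between the
exponents from two geometric facts: the scheme is regular, and its
special fibre contains neither a line nor a conic. Both facts depend
on \cite[Lemma 3.6]{FS}, which is proved by an analysis of tangent
spaces, a reduction to curves of degree $4$, and a calculation with
the discriminant of a pair of quadrics.

We take the use of Smith normal form from \cite{FS}, but after that
our argument is different. We show that if a diagonal transformation
violates the theorem, then every single monomial of $\Delta$ is
divisible by $\pi^2$ when evaluated at $\Phi$. Which monomials occur
in $\Delta$ is a question that can be settled over $\C$. In this way
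we never need to examine the special fibre, to compute a discriminant,
or to treat $A$ and $B$ separately.

In Section~\ref{sec:inv} we recall the basic facts about the
invariants, and deduce a formula for their derivatives. In
Section~\ref{sec:mon} we use it to restrict the monomials in $\Delta$.
Theorem~\ref{thm:main} follows in Section~\ref{sec:proof}.

\section{Invariants and their derivatives}
\label{sec:inv}

In this section and the next we put $X = X_5(\C)$ and $G = \SL_5(\C)
\times \SL_5(\C)$. The Lie algebra $\g$ of $G$ has dimension $48$, and
acts on $X$ by differentiating the action of $G$. As in \cite{FS}, we
write $\det [A,B]$ for $(\det A)^2 \det B$. The following theorem,
which also underlies both proofs in \cite{FS}, is the only result on
Pfaffian models that we quote.

\begin{Theorem}
\label{thm:inv}
There are forms $c_4, c_6, \Delta$ on $X_5$, with integer coefficients
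and of degrees $20, 30, 60$, such that $1728 \Delta = c_4^3 - c_6^2$
and the following hold.
\begin{enumerate}
\item Applying $[A,B]$ to a model multiplies $c_4$, $c_6$ and $\Delta$
  by the $4$th, $6$th and $12$th powers of $\det [A,B]$ respectively.
\item The $G$-invariant polynomials on $X$ form a polynomial ring in
  the two variables $c_4$ and $c_6$.
\item If $\phi \in X$ and $\Delta(\phi) \neq 0$, then the line $\C
  \phi$ has finite stabiliser in $G$.
\end{enumerate}
\end{Theorem}
\begin{Proof}
  See \cite[Section 4]{F}, in particular Theorem 4.4 and Proposition
  4.6.
\end{Proof}

Part (i) consists of identities between polynomials over $\Z$, and so
is valid over every field. Part (iii) reflects the fact that a smooth
genus one curve spanning $\PP^4$ has only finitely many projective
automorphisms.

\begin{Lemma}
\label{lem:det}
Let $\xi_1, \ldots, \xi_{48}$ be a basis for $\g$, and write
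$\partial_\psi$ for the derivative in the direction $\psi \in X$.
There is a constant $\kappa \in \C$ such that
\begin{equation}
\label{eqn:det}
(2 c_4 \, \partial_\psi c_6 - 3 c_6 \, \partial_\psi c_4)(\phi)
= \kappa \det(\psi, \phi, \xi_1 \phi, \ldots, \xi_{48} \phi)
\end{equation}
for all $\phi, \psi \in X$. Here the determinant is taken with respect
to a fixed basis for $X$.
\end{Lemma}
\begin{Proof}
  We first note that $\Delta$ is irreducible. Indeed $G$ is connected
  and has no non-trivial characters, so each irreducible factor of
  $\Delta$ is $G$-invariant, whereas $c_4^3 - c_6^2$ is irreducible in
  the polynomial ring $\C[c_4,c_6]$.

  Let $\psi_1, \ldots, \psi_{50}$ be the co-ordinates of $\psi$. We
  write the left hand side of~(\ref{eqn:det}) as $\sum P_i(\phi)
  \psi_i$ and the determinant as $\sum Q_i(\phi) \psi_i$. The $P_i$
  and $Q_i$ are forms of degree $49$. Both sums vanish when $\psi$ is
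  one of
  \[ \phi, \ \xi_1 \phi, \ \ldots, \ \xi_{48} \phi. \]
  For the first sum this follows from Euler's identity (since $2 \cdot
  30 = 3 \cdot 20$) and the $G$-invariance of $c_4$ and $c_6$. If
  $\Delta(\phi) \neq 0$ then these $49$ vectors are linearly
  independent by Theorem~\ref{thm:inv}(iii). So for such $\phi$ the
  vector $(Q_i(\phi))$ is non-zero, and $(P_i(\phi))$ is a multiple of
  it. Therefore $P_i = \kappa Q_i$ for all $i$, where $\kappa$ is a
  rational function on $X$.

  Write $\kappa$ in lowest terms. An irreducible factor of its
  denominator would divide every $Q_i$. It would therefore have degree
  at most $49$, and vanish only where $\Delta$ does. This is
  impossible, as $\Delta$ is irreducible of degree $60$. So $\kappa$
  is a polynomial, and comparing degrees shows that it is constant.
\end{Proof}

\begin{Remark}
  Lemma~\ref{lem:det} is an instance of a well known relation between
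  the differentials of the invariants and the minors of the
  infinitesimal action; see Panyushev \cite{P} and Knop \cite{Kn}.
  Related determinantal formulae for the discriminant itself are given
  by Benedetti, Faenzi and Marchesi \cite{BFM}.
\end{Remark}

\section{The monomials in the discriminant}
\label{sec:mon}

In this section we prove the main step. For $i<j$ let $z_{ijk}(\Phi)$
be the coefficient of $x_k$ in $\Phi_{ij}$. These are the $50$
co-ordinates on $X_5$. We fix integers $r_1, \ldots, r_5$ and $s_1,
\ldots, s_5$ with
\begin{equation}
\label{eqn:sum}
2 (r_1 + \ldots + r_5) + (s_1 + \ldots + s_5) = 0,
\end{equation}
and call $w_{ijk} = r_i + r_j + s_k$ the {\em weight} of $z_{ijk}$.
The transformation
\[ \lambda(t) = [\Diag(t^{r_1}, \ldots, t^{r_5}),
                 \Diag(t^{s_1}, \ldots, t^{s_5})] \]
multiplies $z_{ijk}$ by $t^{w_{ijk}}$, and has $\det \lambda(t) = 1$.
So by Theorem~\ref{thm:inv}(i), every monomial occurring in $c_4$,
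$c_6$ or $\Delta$ has total weight $0$. Here and below, the factors of
a monomial are counted with multiplicity.

\begin{Proposition}
\label{prop:mon}
Suppose that the $w_{ijk}$ are not all zero. Then in each monomial
occurring in $\Delta$, the factors of negative weight have total weight
at most $-2$.
\end{Proposition}

\begin{Proof}
  Let $\rho_i = r_i - \frac{1}{5} \sum_j r_j$ and $\sigma_k = s_k -
  \frac{1}{5} \sum_l s_l$, and put
  \[ h = (\Diag(\rho_1, \ldots, \rho_5),
          \Diag(\sigma_1, \ldots, \sigma_5)) \in \g. \]
  By~(\ref{eqn:sum}), $h$ acts diagonally on $X$ with eigenvalues
  $\rho_i + \rho_j + \sigma_k = w_{ijk}$. In particular $h \neq 0$. We
  extend $\xi_1 = h$ to a basis $\xi_1, \ldots, \xi_{48}$ for $\g$
  consisting of eigenvectors for $\ad h$. The eigenvalues $\mu_1 = 0,
  \mu_2, \ldots, \mu_{48}$ are the $\rho_i - \rho_j$ and $\sigma_i -
  \sigma_j$ for $i \neq j$, together with eight zeros.

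  Let $X^0 \subset X$ be the kernel of $h$, that is, the subspace
  where all co-ordinates of non-zero weight vanish. Its elements have
  infinite stabiliser in $G$, so $\Delta$ vanishes on $X^0$ by
  Theorem~\ref{thm:inv}(iii). Thus no monomial in $\Delta$ has all its
  factors of weight $0$. Since the total weight is $0$, it only
  remains to rule out a monomial $z_+ z_- m$, where $z_+$ and $z_-$
  are co-ordinates of weights $1$ and $-1$, and $m$ is a product of
  co-ordinates of weight $0$.

  Suppose that such a monomial occurs, and let $e_+, e_- \in X$ be the
  standard basis vectors corresponding to $z_+, z_-$. For $\phi \in
  X^0$, the values of $c_4$, $c_6$ and $\Delta$ at $\phi + a e_+ + b
  e_-$ are polynomials in the product $ab$, again because their
  monomials have total weight $0$. In the case of $\Delta$ the
  constant term is zero, and the coefficient of $ab$ is a polynomial
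  in $\phi \in X^0$ in which $m$ occurs. We fix $\phi \in X^0$ so that
  this coefficient is non-zero, and write
  \[ c_4(\phi + a e_+ + b e_-) = f(ab), \qquad
     c_6(\phi + a e_+ + b e_-) = g(ab). \]
  Then $f^3 - g^2$ has a simple zero at $0$. This forces $g(0) \neq
  0$, since otherwise $f(0) = 0$ too and the zero would be multiple.
  At $0$ we have
  \[ f^2 (2 f g' - 3 g f') = -g \, (f^3 - g^2)' \neq 0, \]
  and so $\gamma = (2 f g' - 3 g f')(0)$ is non-zero.

  We apply Lemma~\ref{lem:det} at the point $\phi_a = \phi + a e_+$,
  with $\psi = e_-$. Since $\xi_1 \phi_a = h \phi_a = a e_+$, it gives
  \[ a \gamma = \kappa \det(e_-, \phi_a, a e_+, \xi_2 \phi_a, \ldots,
     \xi_{48} \phi_a). \]
  Dividing this polynomial identity by $a$, and then putting $a=0$, we
  find that
  \begin{equation}
  \label{eqn:basis}
  e_-, \ \phi, \ e_+, \ \xi_2 \phi, \ \ldots, \ \xi_{48} \phi
  \end{equation}
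  is a basis for $X$. As $h \phi = 0$ we have $h (\xi_n \phi) =
  [h,\xi_n] \phi = \mu_n \xi_n \phi$. So the
  vectors~(\ref{eqn:basis}) are eigenvectors for $h$, with eigenvalues
  $-1, 0, 1, \mu_2, \ldots, \mu_{48}$. Computing the trace of the
  operator $h^2$ on $X$, first in the standard basis and then in the
  basis~(\ref{eqn:basis}), we obtain
  \begin{equation}
  \label{eqn:trace}
  \sum_{i<j} \sum_k (\rho_i + \rho_j + \sigma_k)^2
  = 2 + 2 \sum_{i<j} (\rho_i - \rho_j)^2
      + 2 \sum_{i<j} (\sigma_i - \sigma_j)^2.
  \end{equation}

  Let $U = \sum \rho_i^2$ and $V = \sum \sigma_k^2$. Since $\sum
  \rho_i = 0$ we have $\sum_{i<j} (\rho_i + \rho_j)^2 = 3U$ and
  $\sum_{i<j} (\rho_i - \rho_j)^2 = 5U$, and likewise for the
  $\sigma_k$. Therefore~(\ref{eqn:trace}) reads $15 U + 10 V = 2 + 10
  U + 10 V$, and so
  \[ \sum_{i<j} (r_i - r_j)^2 = 5U = 2. \]
  However the sum on the left is $0$ if the five integers $r_i$ are
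  all equal, and otherwise has at least four non-zero terms. This
  contradiction proves the proposition.
\end{Proof}

\begin{Remark}
  The idea of studying stabilisers by comparing the trace form of a
  representation with that of the adjoint representation goes back to
  Andreev, Vinberg and Elashvili \cite{AVE}.
\end{Remark}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We return to the field $K$. Since $\Delta$ has integer coefficients,
Proposition~\ref{prop:mon} may be used to bound its valuation, whatever
the characteristic of $K$ or of the residue field.

\medskip

\begin{ProofOf}{Theorem~\ref{thm:main}}
  By Theorem~\ref{thm:inv}(i), the valuations of $\Delta(\Phi')$ and
  $\Delta(\Phi)$ differ by $12 \, v(\det [A,B])$. Each of them is $0$
  or $1$, so $v(\det [A,B]) = 0$. Using Smith normal form we write
  \[ A = A_1 \Diag(\pi^{r_1}, \ldots, \pi^{r_5}) A_2, \qquad
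     B = B_1 \Diag(\pi^{s_1}, \ldots, \pi^{s_5}) B_2, \]
  with $A_1, A_2, B_1, B_2 \in \GL_5(\OK)$. The exponents
  satisfy~(\ref{eqn:sum}). Let $\Psi = [A_2,B_2] \Phi$. Then
  $v(\Delta(\Psi)) \le 1$, and both $\Psi$ and $\lambda(\pi) \Psi =
  [A_1,B_1]^{-1} \Phi'$ have coefficients in $\OK$. Hence
  \[ v(z_{ijk}(\Psi)) \ge \max(0, -w_{ijk}) \]
  for all $i<j$ and all $k$. If some weight were non-zero then, by
  Proposition~\ref{prop:mon}, every monomial in $\Delta$ would take a
  value in $\pi^2 \OK$ at $\Psi$. This would give $v(\Delta(\Psi)) \ge
  2$.

  Therefore $r_i + r_j + s_k = 0$ for all $i<j$ and all $k$. It
  follows that the $r_i$ have a common value $r$, and that every $s_k$
  is $-2r$. Thus $A = \pi^r A_1 A_2$ and $B = \pi^{-2r} B_1 B_2$
  belong to $K^\times \GL_5(\OK)$, and
  \[ [A,B] = [A_1 A_2, B_1 B_2] \, [\pi^{-1} I_5, \pi^2 I_5]^{-r}. \]
  The second factor fixes every model, which proves (i). Taking $\Phi'
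  = \Phi$ proves (ii).
\end{ProofOf}

\end{document}
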